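\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fock}{\mathcal{F}^2}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}

\title[A short proof of stability for the STFT]{A short proof of the stability of the Faber--Krahn inequality for the short-time Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of G\'omez, Guerra, Ramos and Tilli on the stability of the Faber--Krahn inequality for the short-time Fourier transform. The earlier proofs rest on a perturbative analysis of the level sets of the spectrogram. We replace this analysis by one application of the Cauchy--Schwarz inequality to the Taylor coefficients of the square of the Bargmann transform. The argument needs no smallness assumption, gives the sharp exponents with small numerical constants, and works in every dimension.
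\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $\varphi(t)=2^{1/4}e^{-\pi t^2}$. The \emph{short-time Fourier transform} (STFT) of $f\in L^2(\R)$ with window $\varphi$ is
\[
\V f(x,\omega)=\int_\R e^{-2\pi i t\omega}f(t)\varphi(t-x)\dd t .
\]
The spectrogram $|\V f|^2$ has total mass $\|f\|_2^2$, and the uncertainty principle limits how much of this mass can lie in a set of given area. The exact limit was found by Nicola and Tilli.

\begin{thmA}[\cite{NT}]
For every $f\in L^2(\R)$ and every measurable $\Omega\subset\R^2$ of finite measure,
\begin{equation}\label{eq:FK}
\int_\Omega|\V f(x,\omega)|^2\dd x\dd\omega\le\bigl(1-e^{-|\Omega|}\bigr)\|f\|_2^2 .
\end{equation}
\end{thmA}

Equality holds when $\Omega$ is a disc with centre $z_0=(x_0,\omega_0)$ and $f$ is a multiple of $\varphi_{z_0}(t):=e^{2\pi i\omega_0t}\varphi(t-x_0)$. Stability means that a pair $(f,\Omega)$ which nearly gives equality is close to such a pair. To state it, define the \emph{deficit} and the \emph{Fraenkel asymmetry} by
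\[
\delta(f;\Omega):=1-\frac{\int_\Omega|\V f|^2\dd x\dd\omega}{(1-e^{-|\Omega|})\|f\|_2^2},
\qquad
\A(\Omega):=\inf_B\frac{|\Omega\triangle B|}{|\Omega|},
\]
where $B$ ranges over the discs of area $|\Omega|$. The subject of this paper is the following theorem of G\'omez, Guerra, Ramos and Tilli \cite[Theorem 1.1]{GGRT}, stated with the constants that our proof gives.

\begin{theorem}[Stability of the Faber--Krahn inequality]\label{thm:main}
Let $f\in L^2(\R)\setminus\{0\}$, and let $\Omega\subset\R^2$ be measurable with $0<|\Omega|<\infty$. Then
\begin{equation}\label{eq:function}
\min_{z_0\in\R^2,\ |c|=\|f\|_2}\frac{\|f-c\,\varphi_{z_0}\|_2}{\|f\|_2}\le 5\bigl(e^{|\Omega|}\delta(f;\Omega)\bigr)^{1/2}
\end{equation}
and
\begin{equation}\label{eq:set}
\A(\Omega)\le K(|\Omega|)\,\delta(f;\Omega)^{1/2},\qquad K(s):=\frac{12\,e^{s}\sqrt{1-e^{-s}}}{s}.
\end{equation}
\end{theorem}

\begin{remark}[Sharpness]\label{rmk:sharp}
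As shown in \cite{GGRT}, the power $1/2$ of the deficit is optimal in both estimates, and $e^{|\Omega|}$ in \eqref{eq:function} cannot be replaced by $e^{\beta|\Omega|}$ with $\beta<1$. Section \ref{sec:sharp} checks this on two elementary examples. We do not claim that the growth of $K$ is optimal.
\end{remark}

\begin{remark}[Higher dimensions]
The same argument proves the version of Theorem \ref{thm:main} for $f\in L^2(\R^d)$; see Section \ref{sec:higher}.
\end{remark}

The difficult part of Theorem \ref{thm:main} is \eqref{eq:function}, for which \cite{GGRT} offers two arguments. The first depends on a sharp upper bound for the area of the super-level sets of $|\V f|^2$ \cite[Lemma 2.1]{GGRT}. That bound is proved by deforming a disc through a family of star-shaped domains and expanding their area to second order. The second argument computes a second variation along a flow of level sets, and loses the optimal dependence on $|\Omega|$.

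The first method has since been adapted to Wehrl-type entropies \cite{FNT}, Bergman spaces \cite{GKMR,Me} and spaces of polynomials \cite{GO1,GO2}. Nicola, Riccardi and Tilli \cite{NRT} avoid it for Wehrl-type entropies of $SU(N)$ coherent states by computing a Hessian on a finite-dimensional sphere, but their hypotheses exclude the concentration functional. For the set estimate, Zelent \cite[\S1.2]{Ze} recently showed that \eqref{eq:set} can be deduced from \eqref{eq:function} in a few lines.

Our contribution is a proof of \eqref{eq:function} that is not perturbative at all. For \eqref{eq:set} we use a variant of Zelent's deduction. We also include the short proof of Theorem A, so that the only geometric input is the classical isoperimetric inequality.

\subsection{Proof strategy in the Bargmann--Fock space}\label{sec:fock}
The Fock space $\Fock$ consists of the entire functions $F$ with
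\[
\|F\|^2:=\int_\C u_F\dd z<\infty,\qquad u_F(z):=|F(z)|^2e^{-\pi|z|^2},
\]
where $\mathrm{d}z$ is Lebesgue measure. We use the following standard facts; see \cite[\S3.4]{Gr} and \cite[Chapter 2]{Zh}. The monomials $e_k(z)=(\pi^k/k!)^{1/2}z^k$ form an orthonormal basis. The functions $F_w(z):=e^{\pi z\bar w-\pi|w|^2/2}$ have norm one, and $|\langle F,F_w\rangle|^2=u_F(w)$. The function $u_F$ is bounded by $\|F\|^2$ and tends to $0$ at infinity. Finally, the Bargmann transform
\[
\mathcal Bf(z)=2^{1/4}\int_\R f(t)e^{2\pi tz-\pi t^2-\pi z^2/2}\dd t
\]
is unitary from $L^2(\R)$ onto $\Fock$, satisfies $|\V f(x,-\omega)|^2=u_{\mathcal Bf}(x+i\omega)$, and sends $\varphi_{z_0}$ to a unimodular multiple of $F_{x_0-i\omega_0}$. Accordingly, we set
\[
\delta(F;\Omega):=1-\frac{\int_\Omega u_F\dd z}{(1-e^{-|\Omega|})\|F\|^2}.
\]
After normalizing $f$ and reflecting $\Omega$ in the real axis, Theorem \ref{thm:main} is contained in the next statement.

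\begin{theorem}[Fock space version]\label{thm:fock}
Let $F\in\Fock$ with $\|F\|=1$, and let $\Omega\subset\C$ have measure $s\in(0,\infty)$. Let $z_0$ be a maximum point of $u_F$, and let $B$ be the disc of area $s$ centred at $z_0$. Then
\begin{align}
\min_{|c|=1}\|F-cF_{z_0}\|&\le5\bigl(e^s\delta(F;\Omega)\bigr)^{1/2},\label{eq:functionF}\\
|\Omega\triangle B|/s&\le K(s)\,\delta(F;\Omega)^{1/2}.\label{eq:setF}
\end{align}
\end{theorem}

Write $u=u_F$ and $T:=\max u\in(0,1]$. As in \cite{GGRT}, the identity
\begin{equation}\label{eq:dist}
\min_{|c|=1}\|F-cF_{z_0}\|^2=2-2|\langle F,F_{z_0}\rangle|=2-2\sqrt T\le2(1-T)
\end{equation}
reduces \eqref{eq:functionF} to a bound on $1-T$. The new idea is to reach this bound through the integral of $u^2$. We prove that
\begin{equation}\label{eq:chain}
1-T\ \le\ 3\Bigl(1-2\int_\C u^2\dd z\Bigr)\ \le\ 12\,e^s\delta(F;\Omega).
\end{equation}
The first inequality is algebraic, because $\int u^2$ is an explicit quartic expression in the Taylor coefficients of $F$. The second holds because the middle term is bounded by an average of the deficits of $F$ at all areas, and a concavity property from \cite{NT} shows that the deficit at one area controls all the others.

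The inequality $2\int u^2\le1$ is a case of Lieb's inequality \cite{Li}, see also \cite{Ca}. Proofs of it by expanding a product and applying Cauchy--Schwarz are classical; see \cite{Bu}, and \cite{Su} for compact groups. What we add is that, with the origin at a maximum point of $u$, the same computation gives the stronger bound $2\int u^2\le1-T+T^2$. A bound of the same form occurs in the analysis of the product test in quantum information \cite{SW}. We have not found the Fock space bound, or the route \eqref{eq:chain}, in the literature.

\subsection*{Outline}
Sections \ref{sec:function} and \ref{sec:set} prove \eqref{eq:functionF} and \eqref{eq:setF}, and with them Theorem \ref{thm:main}. Section \ref{sec:sharp} concerns sharpness and Section \ref{sec:higher} higher dimensions.

\section{Proof of the function stability}\label{sec:function}

Throughout this section $\|F\|=1$, $u=u_F$ and $T=\max u$. We begin with the key estimate, which contains the first half of \eqref{eq:chain}.

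\begin{lemma}\label{lem:quartic}
We have
\[
1-2\int_\C u^2\dd z\ \ge\ \max\{T(1-T),\,1-2T\}\ \ge\ \frac{1-T}{3}.
\]
\end{lemma}

\begin{proof}
Replacing $F(z)$ by $F(z+w)F_{-w}(z)$ replaces $u(z)$ by $u(z+w)$, so we may assume that $u(0)=T$. Write $F=\sum_k a_ke_k$. Then $|a_0|^2=T$ and $0=\partial_zu(0)=F'(0)\overline{F(0)}$. Hence
\[
a_1=0,\qquad\sum_{k\ge2}|a_k|^2=1-T .
\]
Since $e_ke_{n-k}=\binom nk^{1/2}e_n$, we have $F^2=\sum_n b_ne_n$ with $b_0=a_0^2$, $b_1=0$ and
\[
b_n=2a_0a_n+\sum_{2\le k\le n-2}\binom nk^{1/2}a_ka_{n-k}\qquad(n\ge2).
\]
By the Cauchy--Schwarz inequality, for $n\ge2$,
\begin{equation}\label{eq:CS}
|b_n|^2\le\biggl(4+\sum_{2\le k\le n-2}\binom nk\biggr)\biggl(|a_0a_n|^2+\sum_{2\le k\le n-2}|a_ka_{n-k}|^2\biggr).
\end{equation}
The first factor is at most $2^n$, because $\binom n0+\binom n1+\binom nn\ge4$. The $e_n$ are orthogonal on every circle centred at $0$, and $\int_\C|e_n|^2e^{-2\pi|z|^2}\dd z=2^{-n-1}$. Therefore
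\begin{align*}
2\int_\C u^2\dd z=\sum_{n\ge0}2^{-n}|b_n|^2
&\le|a_0|^4+|a_0|^2\sum_{n\ge2}|a_n|^2+\Bigl(\sum_{k\ge2}|a_k|^2\Bigr)^2\\
&=T^2+T(1-T)+(1-T)^2=1-T(1-T).
\end{align*}
Also $\int u^2\le T\int u=T$, so the first inequality of the lemma holds. For the second, use $T(1-T)$ if $T\ge1/3$, and $1-2T$ otherwise.
\end{proof}

Let $u^*\colon(0,\infty)\to(0,T]$ be the decreasing rearrangement of $u$, that is, the nonincreasing function equimeasurable with $u$. It is positive because $u>0$ almost everywhere. We recall that $\int_\Omega u\le\int_0^{|\Omega|}u^*$ for every measurable $\Omega$. The next lemma and its proof are due to Nicola and Tilli \cite{NT}.

\begin{lemma}\label{lem:NT}
The function $\sigma\mapsto e^\sigma u^*(\sigma)$ is nondecreasing.
\end{lemma}

\begin{proof}
On $\{u>0\}$ the function $w=\log u$ is smooth and $\Delta w=-4\pi$. By Sard's theorem, for almost every $\tau<\log T$ the nonempty bounded open set $A=\{w>\tau\}$ has smooth boundary $\{w=\tau\}$, on which $\nabla w\ne0$. The divergence theorem gives $\int_{\partial A}|\nabla w|\dd\Hm^1=4\pi|A|$. By the isoperimetric and Cauchy--Schwarz inequalities,
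\[
4\pi|A|\le\Hm^1(\partial A)^2\le4\pi|A|\int_{\partial A}\frac{\dd\Hm^1}{|\nabla w|},
\]
so the last integral is at least $1$. Now let $\sigma_1<\sigma_2$ and $t_j=u^*(\sigma_j)$. Equimeasurability and the coarea formula give
\[
\sigma_2-\sigma_1\ge\bigl|\{t_2<u<t_1\}\bigr|\ge\int_{\log t_2}^{\log t_1}\int_{\{w=\tau\}}\frac{\dd\Hm^1}{|\nabla w|}\dd\tau\ge\log\frac{t_1}{t_2}.\qedhere
\]
\end{proof}

The second half of \eqref{eq:chain} now follows by concavity.

\begin{lemma}\label{lem:transfer}
If $|\Omega|=s\in(0,\infty)$, then $\delta(F;\Omega)\ge0$ and
\[
1-2\int_\C u^2\dd z\le4\,e^s\delta(F;\Omega).
\]
\end{lemma}

\begin{proof}
Put $\lambda=1-e^{-s}$ and
\[
D(\sigma):=\int_0^\sigma\bigl(e^{-t}-u^*(t)\bigr)\dd t ,
\]
so that $D(0)=D(\infty)=0$ and $D(s)\le\lambda-\int_\Omega u=\lambda\,\delta(F;\Omega)$. Define $h$ on $[0,1]$ by $h(1-e^{-\sigma})=D(\sigma)$. Its derivative $1-e^\sigma u^*(\sigma)$ is nonincreasing by Lemma \ref{lem:NT}. Thus $h$ is concave and vanishes at $0$ and $1$. It follows that $h\ge0$, whence $\delta(F;\Omega)\ge0$. It also follows that $h(\lambda)\ge\lambda h(y)$ for $y\ge\lambda$ and $h(\lambda)\ge(1-\lambda)h(y)$ for $y\le\lambda$. Hence
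\begin{equation}\label{eq:maxD}
\max D\le\frac{D(s)}{\lambda(1-\lambda)}\le\frac{\delta(F;\Omega)}{1-\lambda}=e^s\delta(F;\Omega).
\end{equation}
On the other hand, the inequality $a^2-b^2\le2a(a-b)$ and an integration by parts give
\begin{align*}
\frac12-\int_\C u^2\dd z&=\int_0^\infty\bigl(e^{-2\sigma}-u^*(\sigma)^2\bigr)\dd\sigma\\
&\le2\int_0^\infty e^{-\sigma}D'(\sigma)\dd\sigma=2\int_0^\infty e^{-\sigma}D(\sigma)\dd\sigma\le2\max D .\qedhere
\end{align*}
\end{proof}

The assertion $\delta(F;\Omega)\ge0$ is Theorem A. The intermediate bound \eqref{eq:maxD} also appears, with a different proof, in \cite[Lemma 2.3]{GGRT}.

\begin{proof}[Proof of \eqref{eq:functionF}]
Lemmas \ref{lem:quartic} and \ref{lem:transfer} give \eqref{eq:chain}. By \eqref{eq:dist}, the square of the left-hand side of \eqref{eq:functionF} is then at most $24\,e^s\delta(F;\Omega)$.
\end{proof}

\section{Proof of the set stability}\label{sec:set}

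Following \cite[\S1.2]{Ze}, we first show that the Gaussian $F_{z_0}$ has small deficit on $\Omega$, and then compare $\Omega$ with $B$. For the first step we use a triangle inequality in place of the eigenfunction argument given there.

\begin{proof}[Proof of \eqref{eq:setF}]
Let $\lambda=1-e^{-s}$ and $\delta=\delta(F;\Omega)$. Consider the Hermitian quadratic form
\[
q(G):=\|G\|^2-\frac1\lambda\int_\Omega u_G\dd z,\qquad G\in\Fock ,
\]
which equals $\delta(G;\Omega)$ when $\|G\|=1$. By Theorem A we have $0\le q(G)\le\|G\|^2$, so $q^{1/2}$ is a seminorm dominated by the norm. With $c$ the minimizer in \eqref{eq:functionF},
\begin{equation}\label{eq:triangle}
\delta(F_{z_0};\Omega)^{1/2}=q(cF_{z_0})^{1/2}\le q(F)^{1/2}+\|F-cF_{z_0}\|\le6\,(e^s\delta)^{1/2}.
\end{equation}

Now let $g:=u_{F_{z_0}}=e^{-\pi|\,\cdot\,-z_0|^2}$ and $m:=|\Omega\setminus B|=|B\setminus\Omega|$. The sets $\Omega\cap B$ and $\Omega\cup B$ have measures $s-m$ and $s+m$. Applying Theorem A to each,
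\[
\int_\Omega g+\int_Bg=\int_{\Omega\cap B}g+\int_{\Omega\cup B}g\le2-e^{-s}(e^m+e^{-m}).
\]
Since $\int_Bg=\lambda$, this yields
\begin{equation}\label{eq:gauss}
\lambda\,\delta(F_{z_0};\Omega)=\lambda-\int_\Omega g\ge e^{-s}(e^m+e^{-m}-2)\ge e^{-s}m^2 .
\end{equation}
By \eqref{eq:triangle} and \eqref{eq:gauss}, $|\Omega\triangle B|=2m\le12\,e^s(\lambda\delta)^{1/2}$, which is \eqref{eq:setF}.
\end{proof}

This completes the proof of Theorems \ref{thm:fock} and \ref{thm:main}.

\section{Sharpness of the estimates}\label{sec:sharp}

We verify Remark \ref{rmk:sharp}. Let $B=\{\pi|z|^2<s\}$.

For \eqref{eq:function}, take $F=\sqrt{1-\varepsilon^2}+\varepsilon e_2$ with $0<\varepsilon\le1/2$. Then
\[
|F(z)|\le\sqrt{1-\varepsilon^2}\,\bigl(1+\tfrac\pi2|z|^2\bigr)\le\sqrt{1-\varepsilon^2}\,e^{\pi|z|^2/2},
\]
so $T=1-\varepsilon^2$. By \eqref{eq:dist}, $F$ has distance at least $\varepsilon$ from every $cF_w$ with $|c|=1$. Integration in polar coordinates gives
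\[
\delta(F;B)=\varepsilon^2\,\frac{s+s^2/2}{e^s-1}.
\]
Letting $\varepsilon\to0$ shows that the power of the deficit is optimal. Letting $s\to\infty$ shows that the exponential rate is optimal.

For \eqref{eq:set}, take $F=1$ and $\Omega=\{\pi|z|^2<s-m\}\cup\{s<\pi|z|^2<s+m\}$ with $0<m<s$. The first inequality in \eqref{eq:gauss} is then an equality, so $\delta(1;\Omega)=O(m^2)$ as $m\to0$. Since $\Omega=-\Omega$, for every $a\in\C$ we have
\[
|B\triangle(B+a)|\le|(B-a)\triangle(B+a)|\le2|\Omega\triangle(B+a)|.
\]
Hence $2m=|\Omega\triangle B|\le3|\Omega\triangle(B+a)|$, and $\A(\Omega)\ge2m/(3s)$. So the power of the deficit is optimal here too.

\section{Generalization to higher dimensions}\label{sec:higher}

For $f\in L^2(\R^d)$, define $\V f$ and $\varphi_{z_0}$ using the window $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$, and define $\A$ using balls of $\R^{2d}$. The decreasing rearrangement of $e^{-\pi|z|^2}$ on $\C^d$ is
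\[
v(\sigma):=e^{-(d!\,\sigma)^{1/d}}.
\]
In particular $\int_0^\infty v=1$ and $\int_0^\infty v^2=2^{-d}$. We put $V(\sigma):=\int_0^\sigma v$. The following is \cite[Theorem 7.1]{GGRT}, again with explicit constants.

\begin{theorem}[Stability in dimension $d$]\label{thm:d}
Let $f\in L^2(\R^d)\setminus\{0\}$ and let $\Omega\subset\R^{2d}$ have measure $s\in(0,\infty)$. Put $\lambda=V(s)$ and $\delta=1-\lambda^{-1}\|f\|_2^{-2}\int_\Omega|\V f|^2$. Then $\delta\ge0$,
\[
\min_{z_0\in\R^{2d},\ |c|=\|f\|_2}\frac{\|f-c\,\varphi_{z_0}\|_2}{\|f\|_2}\le2^{d+2}\Bigl(\frac{\delta}{1-\lambda}\Bigr)^{1/2},
\]
and
\[
\A(\Omega)\le\frac{2^{d+4}}{s}\Bigl(\frac{\lambda\,\delta}{(1-\lambda)\,|v'(2s)|}\Bigr)^{1/2}.
\]
\end{theorem}

\begin{proof}
The facts recalled in Section \ref{sec:fock} hold in the Fock space on $\C^d$, with the basis $e_\alpha=(\pi^{|\alpha|}/\alpha!)^{1/2}z^\alpha$. We take $\|F\|=1$ and go through the previous steps.

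\smallskip
\noindent\textsc{Step I.} In the proof of Lemma \ref{lem:quartic}, we now have $a_\alpha=0$ for $|\alpha|=1$. For $|\alpha|=n\ge2$, the coefficient of $e_\alpha$ in $F^2$ is
\[
b_\alpha=2a_0a_\alpha+\sum_{\beta\le\alpha,\ 2\le|\beta|\le n-2}\binom\alpha\beta^{1/2}a_\beta a_{\alpha-\beta}.
\]
Since $\sum_{|\beta|=k}\binom\alpha\beta=\binom nk$, the first factor in \eqref{eq:CS} is unchanged. Thus
\[
2^d\int u^2=\sum_\alpha2^{-|\alpha|}|b_\alpha|^2\le1-T(1-T).
\]
Using this if $T\ge2^{-d-1}$, and $\int u^2\le T$ otherwise, we get
\begin{equation}\label{eq:d1}
1-T\le2^{d+1}\Bigl(1-2^d\int u^2\Bigr).
\end{equation}

\smallskip
\noindent\textsc{Step II.} Lemma \ref{lem:NT} becomes the statement that $u^*/v$ is nondecreasing \cite[\S4]{NT}. Indeed, now $\Delta w=-4\pi d$, and the isoperimetric inequality reads
\[
\Hm^{2d-1}(\partial A)^2\ge4\pi d^2(d!)^{-1/d}|A|^{2-1/d}.
\]
The same argument as before shows that $\mu(\tau):=|\{w>\tau\}|$ satisfies
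\[
-\mu'(\tau)\ge\int_{\{w=\tau\}}\frac{\dd\Hm^{2d-1}}{|\nabla w|}\ge d\,(d!)^{-1/d}\mu(\tau)^{1-1/d}\qquad\text{for a.e. }\tau<\log T.
\]
So the nonincreasing function $(d!\,\mu)^{1/d}$ has derivative at most $-1$ almost everywhere, and $\tau+(d!\,\mu(\tau))^{1/d}$ is nonincreasing for $\tau<\log T$. The level sets of the nonconstant real analytic function $u$ are null, so $\mu(\log u^*(\sigma))=\sigma$. Hence $\log u^*(\sigma)+(d!\,\sigma)^{1/d}$ is nondecreasing, as claimed.

\smallskip
\noindent\textsc{Step III.} In the proof of Lemma \ref{lem:transfer}, take $D(\sigma)=\int_0^\sigma(v-u^*)$ and $h(V(\sigma))=D(\sigma)$. Then $h'=1-u^*/v$ is nonincreasing, so as before $\delta\ge0$ and $\max D\le\delta/(1-\lambda)$. Moreover,
\[
2^{-d}-\int u^2\le2\int_0^\infty vD'=2\int_0^\infty|v'|\,D\le2\max D .
\]
With \eqref{eq:d1} this gives $1-T\le4^{d+1}\delta/(1-\lambda)$, and the first estimate follows from \eqref{eq:dist}.

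\smallskip
\noindent\textsc{Step IV.} As in \eqref{eq:triangle}, we get $\delta(F_{z_0};\Omega)^{1/2}\le2^{d+3}(\delta/(1-\lambda))^{1/2}$. Since $v$ is convex and decreasing and $m\le s$, inequality \eqref{eq:gauss} becomes
\begin{align*}
\lambda\,\delta(F_{z_0};\Omega)&\ge2V(s)-V(s-m)-V(s+m)\\
&=\int_0^m\bigl(v(s-t)-v(s+t)\bigr)\dd t\ge|v'(2s)|\,m^2 .
\end{align*}
The second estimate follows from $\A(\Omega)\le2m/s$.
\end{proof}

\end{document}
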